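\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unit perimeter triangles in sets of polynomial height]{A subquadratic estimate on the number of unit perimeter triangles in sets of polynomial height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $n$ points in the plane span $O(n^{2-\delta})$ unit perimeter triangles and at most $n^{2+o(1)}$ unit area triangles, provided that their coordinates have polynomial height and are rational, or lie in a number field of degree $o(\log n)$. The second exponent is sharp. We also lower the upper bound for equal perimeter triangles in the square grid.
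\end{abstract}

\maketitle

\section{Introduction}

How often can one value of a geometric quantity recur among $n$ points in the plane? For the distance between two points, this is the \emph{unit distance problem} of Erd\H{o}s~\cite{ERD}. Recent progress on it has come from arithmetic: number fields give a polynomial gain in the lower bound~\cite{ABG,Saw}, and heights give a polynomial saving in the upper bound~\cite{OAI}. For the area of a triangle, the question is due to Oppenheim~\cite[\S 6.2]{BMP}. Erd\H{o}s and Purdy~\cite{EP} found lattice sections with $\Omega(n^2\log\log n)$ unit area triangles, and Raz and Sharir~\cite{RS} proved the upper bound $O(n^{20/9})$.\\

Our main subject is the perimeter. Pach and Sharir bounded the number of unit perimeter triangles by $O(n^{7/3})$ in~\cite{PaS2} and by $O(n^{16/7})$ in~\cite{PaS}. Goenka, Moore, and White~\cite{GMW} reached $O(n^{9/4+\epsilon})$, and constructed sets with $\Omega(n^{4/3})$ such triangles. These upper bounds count incidences with one ellipse for each pair of points, a method that cannot go below $n^2$. The basic question left open is on which side of $n^2$ the truth lies, that is, whether a perimeter can repeat as often as an area can. We answer it for point sets of polynomial height.

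Say that $P\subset\R^2$ has \emph{degree} $d$ and \emph{height} at most $H$ if all its coordinates lie in one number field $K\subset\R$ of degree $d$ and have multiplicative Weil height at most $H$ relative to $K$. For $d=1$ this means that the coordinates are fractions whose numerators and denominators are at most $H$ in absolute value. No grid or other structure is assumed.

\begin{theorem}\label{mainT}
There is an absolute constant $\kappa>0$ such that for every $C\ge2$ the following holds with some $\eta=\eta(C)>0$. A set of $n$ points in the plane of degree at most $\eta\log n$ and height at most $n^C$ spans
\[ O_C\big(n^{2-\kappa/\log C}\big) \]
triangles of any one perimeter.
\end{theorem}

For the same sets we determine the exponent in the unit area problem.

\begin{theorem}\label{areaT}
For every $\epsilon>0$ there is a constant $c_\epsilon$ such that a set of $n$ points in the plane of degree $d$ and height at most $H$ spans at most $c_\epsilon^{\,d}H^{\epsilon}n^2$ triangles of any one area. This is $n^{2+o(1)}$ when $d=o(\log n)$ and $H=n^{O(1)}$.
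\end{theorem}

The constructions of~\cite{EP} and~\cite{GMW} can both be realized with rational coordinates of height $n^{O(1)}$. So the exponent $2$ in Theorem~\ref{areaT} is best possible, and for large $C$ the exponent in Theorem~\ref{mainT} cannot be lower than $4/3$. The arithmetic hypothesis is a real restriction, and we have not been able to remove it. For arbitrary real point sets both problems remain open, and we do not improve the known bounds there.\\

Theorem~\ref{mainT} has two main ingredients. The first assigns each triangle to one of its sides so that no pair of points receives many triangles. For integer points a divisor bound does this, as in~\cite[Lemma~3.1]{GMW}. Once denominators are allowed, one ellipse can contain a positive proportion of the points, and we use the product formula to select the side. The same idea proves Theorem~\ref{areaT}. The second ingredient shows that, away from lines and circles, few pairs of points have their distance in $K$. It uses the determinant method of Bombieri and Pila~\cite{BP}. The idea of applying that method to the distances from many fixed points is due to Greenfeld, Iliopoulou, and Peluse~\cite{GIP}, who studied sets in which all distances are integers. The two proofs are in Sections~\ref{perimsec} and~\ref{areasec}.\\

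For the square grid $[\lfloor\sqrt n\rfloor]\times[\lfloor\sqrt n\rfloor]$, it is shown in~\cite{GMW} that the most frequent perimeter occurs between $\Omega(n^{5/4})$ and $n^{3/2+o(1)}$ times. We narrow this gap.

\begin{theorem}\label{gridT}
For every $\epsilon>0$, the grid $[\lfloor\sqrt n\rfloor]\times[\lfloor\sqrt n\rfloor]$ spans $O_\epsilon(n^{17/12+\epsilon})$ triangles of any one perimeter.
\end{theorem}

This follows from Proposition~\ref{prop:grid} in Section~\ref{gridsec}, which rests on a power saving for the number of Heronian triangles with a given perimeter. All triangles in this paper are non-degenerate.

\section{Proof of Theorem~\ref{mainT}}\label{perimsec}

After rescaling, the perimeter will be $2$ and all sidelengths will lie in the field $K$ containing the coordinates. The argument then has four steps.

\begin{enumerate}[label=(\arabic*),leftmargin=4\parindent]
\item Select one side of each triangle as its base, so that each pair of points is the base of few triangles.
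\item Show that few pairs have their distance in $K$, apart from those on lines and circles containing many of the points.
\item Bound the number of triangles inscribed in a single circle.
\item Count each remaining triangle through a side of the kind bounded in (2).
\end{enumerate}

\medskip
\noindent\textbf{Heights.} Let $K$ be a number field of degree $d$. By a \emph{place} $v$ we mean either one of the $d$ embeddings $\sigma\colon K\to\C$, with $|\alpha|_v=|\sigma\alpha|$, or a prime ideal $\p$, with $|\alpha|_v=(\mathrm{N}\p)^{-\ord_\p\alpha}$. These are called infinite and finite places respectively. The product formula states that $\prod_v|\alpha|_v=1$ for $\alpha\ne0$. The height relative to $K$ is $H_K(\alpha)=\prod_v\max(1,|\alpha|_v)$. We use the standard facts (see~\cite[Ch.~1]{BG})
\[ H_K(\alpha\beta)\le H_K(\alpha)H_K(\beta),\qquad H_K(\alpha+\beta)\le2^dH_K(\alpha)H_K(\beta),\qquad H_K(\alpha^k)=H_K(\alpha)^{|k|}, \]
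and $H_L(\alpha)=H_K(\alpha)^{[L:K]}$ for a finite extension $L$. For $\alpha\neq 0$ the product formula gives
\begin{equation}\label{eq:liouville}
H_K(\alpha)^{-1}\le|\alpha|_v\le H_K(\alpha),\qquad \prod_v\max(|\alpha|_v,|\alpha|_v^{-1})=H_K(\alpha)^2 .
\end{equation}
For a set $P\subset K^2$ of height at most $H$ we put $N=2^dH$. An element of $K$ obtained from the coordinates by boundedly many field operations and square roots has height $N^{O(1)}$. The symbol $c_\epsilon$ denotes a constant depending only on $\epsilon$, not always the same.

Let $S$ be a finite set of places containing the infinite ones. The \emph{$S$-type} of $\alpha\ne0$ is the vector $(k_v)_{v\in S}$, where $k_v=\ord_\p\alpha$ at finite places and $k_v=\lfloor\log_2|\alpha|_v\rfloor$ at infinite places. Zero has a type of its own.

\begin{lemma}\label{lem:types}
If the product of the norms of the primes in $S$ is at most $B$, then the elements of $K$ of height at most $B$ have at most $c_\epsilon^{\,d}B^\epsilon$ different $S$-types.
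\end{lemma}

\begin{proof}
Put $q_v=\mathrm{N}\p$ at finite places and $q_v=2$ at infinite places. By \eqref{eq:liouville}, the type of a nonzero element satisfies $\prod_{v\in S}q_v^{|k_v|}\le2^dB^2$. The number of such vectors is at most
\[ (2^dB^2)^{\epsilon}\prod_{v\in S}\sum_{k\in\Z}q_v^{-\epsilon|k|}. \]
The inner sum is always $O_\epsilon(1)$, and it is at most $q_v^\epsilon$ once $q_v$ exceeds a constant $q(\epsilon)\ge2$. Only $O_\epsilon(d)$ places have $q_v\le q(\epsilon)$. The total is therefore at most $c_\epsilon^{\,d}B^{3\epsilon}$.
\end{proof}

\noindent\textbf{Choosing a base.} From now on $K\subset\R$. A \emph{$K$-triangle} is a congruence class of triangles of perimeter $2$ whose sidelengths and area lie in $K$.

\begin{lemma}\label{lem:base}
One sidelength of each $K$-triangle can be designated as its \emph{base} so that, for all $\ell$ and $B$, at most $c_\epsilon^{\,d}B^\epsilon$ $K$-triangles have base $\ell$ and all sidelengths of height at most $B$.
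\end{lemma}

\begin{proof}
Let the sides be $\ell_1,\ell_2,\ell_3$ and put $x_i=1-\ell_i>0$. Then $\ell_k=x_i+x_j$ whenever $\{i,j,k\}=\{1,2,3\}$, and by Heron's formula the area $\Delta$ satisfies $\Delta^2=x_1x_2x_3$. Let $S_k$ consist of the infinite places and those with $|\ell_k|_v\ne1$. Define
\[ R_{k,v}=\begin{cases}\min\big(1,\,|x_i/\ell_k|_v,\,|x_j/\ell_k|_v\big)&\text{if }v\in S_k,\\[2pt]
\max\big(1,\,|x_i|_v,\,|x_j|_v\big)^2&\text{if }v\notin S_k.\end{cases} \]
All but finitely many of these numbers equal $1$. We claim that
\begin{equation}\label{eq:three}
R_{1,v}R_{2,v}R_{3,v}\le1\qquad\text{for every }v .
\end{equation}
This is clear unless a factor exceeds $1$, say $R_{3,v}=M^2>1$. Then $v$ is finite and $|\ell_3|_v=1$, so $|x_1|_v=|x_2|_v=M$ and $|x_3|_v\le1$. It follows that $|\ell_1|_v=|\ell_2|_v=M$. Thus $v\in S_1\cap S_2$ and $R_{1,v},R_{2,v}\le1/M$, which proves \eqref{eq:three}. Consequently some $k$ has $\prod_vR_{k,v}\le1$. We take $\ell_k$ as the base, relabel so that $k=3$, and write $R_v=R_{3,v}$.

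Now fix $\ell=\ell_3$. This fixes $x_3$, the set $S=S_3$, and the non-real quadratic extension $L=K(\sqrt{-x_3})$. To a $K$-triangle with base $\ell$ attach
\[ \tau=\frac{(\sqrt{x_2}+i\sqrt{x_1})^2}{\ell}=\frac{x_2-x_1}{\ell}+\frac{2\Delta\sqrt{-x_3}}{\ell x_3}\in L. \]
This is a complex number of modulus $1$, and
\begin{equation}\label{eq:tau}
\frac{(\tau-1)^2}{\tau}=-\frac{4x_1}{\ell},\qquad\frac{(\tau+1)^2}{\tau}=\frac{4x_2}{\ell}.
\end{equation}
In particular $\tau$ determines the $K$-triangle. Extend each $|\cdot|_v$ to $L$, and put
\[ \mu_v(\tau)=\min\big(|\tau|_v,\,|\tau-1|_v,\,|\tau+1|_v\big). \]
For $v\in S$ we have
\begin{equation}\label{eq:mu}
\frac{\mu_v(\tau)^2}{|\tau|_v^2}\le\begin{cases}R_v&\text{if $v$ is finite},\\ 28R_v&\text{if $v$ is infinite}.\end{cases}
\end{equation}
Indeed, this is trivial if $R_v=1$. If $R_v<1$, then \eqref{eq:tau} bounds $|\tau+\tau^{-1}|_v$ by $1$ at a finite place and by $6$ at an infinite one. Hence $|\tau|_v^{-1}$ is at most $1$ or $7$ respectively, and \eqref{eq:mu} follows from \eqref{eq:tau}.

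Sort the $K$-triangles under consideration by the types of $\tau$, $\tau-1$ and $\tau+1$ at the places of $L$ above $S$. The heights of these numbers, and the product of the norms of the relevant primes, are at most $(2^dB)^{O(1)}$. By Lemma~\ref{lem:types} there are at most $c_\epsilon^{\,d}B^\epsilon$ classes. At an infinite place $v$, the class determines the integer $k$ with $2^k\le\mu_v(\tau)<2^{k+1}$, and a disc of radius $2^{k+1}$ containing the image of $\tau$. Cut this disc into $O(1)$ pieces of diameter at most $2^k/10$, and refine the classes accordingly. Their number is still at most $c_\epsilon^{\,d}B^\epsilon$.

Suppose one class contains two $K$-triangles, with data $\tau,R_v$ and $\tau',R'_v$. The number
\[ \Lambda=\frac{(\tau-\tau')^2}{\tau\tau'}=\frac{\tau}{\tau'}+\frac{\tau'}{\tau}-2 \]
is a nonzero element of $L\cap\R=K$. At a finite $v\in S$, the ultrametric inequality gives $|\tau-\tau'|_v\le\mu_v(\tau)=\mu_v(\tau')$, so $|\Lambda|_v\le\sqrt{R_vR'_v}$ by \eqref{eq:mu}. At an infinite $v$ we have $|\tau-\tau'|_v\le\min(\mu_v(\tau),\mu_v(\tau'))/10$, so $|\Lambda|_v\le\frac{28}{100}\sqrt{R_vR'_v}$. If $v\notin S$, then \eqref{eq:tau} gives
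\[ \max(|\tau|_v,|\tau|_v^{-1})=\max(1,|\tau+\tau^{-1}|_v)\le\sqrt{R_v}, \]
and likewise for $\tau'$, so again $|\Lambda|_v\le\sqrt{R_vR'_v}$. Since $\prod_vR_v\le1$ and $\prod_vR'_v\le1$, we obtain $\prod_v|\Lambda|_v<1$. This contradicts the product formula, so each class has at most one member.
\end{proof}

\noindent\textbf{Pairs with distance in $K$.} Let $P\subset K^2$ have $n$ points. A line or circle is \emph{heavy} if it contains at least $n^{9/10}$ of them. A pair of points of $P$ is \emph{ordinary} if its distance lies in $K$ and no heavy line or circle contains both points.

\begin{prop}\label{prop:pairs}
There is an absolute constant $c_0>0$ such that if $N\le n^C$ with $2\le C\le n^{c_0}$, then there are $O(n^{2-c_0/\log C})$ ordinary pairs.
\end{prop}

We need two lemmas. Given distinct real points $a_1,\dots,a_t$, write $\ell_i(x)=|x-a_i|$ and $\ell_I=\prod_{i\in I}\ell_i$ for $I\subseteq[t]$.

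\begin{lemma}\label{lem:det}
Let $a_1,\dots,a_t\in P$ be distinct, and let $X$ be the set of the other points $x\in P$ with $\ell_i(x)\in K$ for all $i$. Then $X$ can be partitioned into $O\big(tN^{At2^{-t/2}}\log N\big)$ parts, with $A$ an absolute constant, so that on each part some nontrivial real linear combination of the functions $\ell_I$ vanishes.
\end{lemma}

\begin{proof}
Put $M=2^t$ and let $0<\rho\le1/20$. By \eqref{eq:liouville}, the distances in $P$ lie between $N^{-O(1)}$ and $N^{O(1)}$. Sort the points $x\in X$ by a nearest $a_i$, by the power of two $r$ with $r\le\min_i\ell_i(x)<2r$, and by the cell containing $x$ in a square grid of mesh $\rho r$. This gives $O(t\rho^{-2}\log N)$ parts.

Fix a part and a point $x_0$ in it. Put
\[ f_i(\xi)=\frac{\ell_i(x_0+r\xi/10)}{\ell_i(x_0)},\qquad f_I=\prod_{i\in I}f_i . \]
On the closed unit polydisc in $\C^2$, the polynomial $f_i^2$ differs from $1$ by at most $2\sqrt2/10+2/100<1/2$. So $f_i$ is holomorphic there and bounded by $2$. By Cauchy's estimate, $f_I=\sum_\beta c_{I,\beta}\xi^\beta$ with $|c_{I,\beta}|\le2^t$.

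Take any $M$ points $x_j=x_0+r\xi_j/10$ in the part. The coordinates of each $\xi_j$ are at most $10\rho$ in absolute value. Expanding row by row,
\[ W:=\det\big(f_I(\xi_j)\big)_{j,I}=\sum_{\beta_1,\dots,\beta_M}\det\big(c_{I,\beta_j}\big)_{j,I}\prod_{j=1}^M\xi_j^{\beta_j}. \]
Only terms with distinct $\beta_j$ survive. Among $M$ distinct monomials in two variables, at least half have degree at least $\lfloor\sqrt{M/2}\rfloor$, so their degrees sum to at least $M^{3/2}/6$. Since $\sum_\beta2^{-|\beta|}=4$, we get
\[ |W|\le M!\,2^{tM}4^M(20\rho)^{M^{3/2}/6}\le N^{4tM}(20\rho)^{M^{3/2}/6}. \]
On the other hand, $W$ is a signed sum of $M!$ multilinear monomials in the $tM$ numbers $\ell_i(x_j)/\ell_i(x_0)\in K$, each of height $N^{O(1)}$. Hence $H_K(W)\le(M!)^dN^{O(tM)}=N^{O(tM)}$. Choose $20\rho=N^{-At/(2\sqrt M)}$ with $A$ large enough. Then $|W|<H_K(W)^{-1}$, and \eqref{eq:liouville} forces $W=0$. Thus the $M$ functions $\ell_I$ are linearly dependent on the part.
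\end{proof}

Let $\Gamma$ be either $\C^2$ or an irreducible curve in $\C^2$. Call a sequence of distinct real points $a_1,\dots,a_t$ \emph{independent on $\Gamma$} if no nonempty product of the polynomials $q_i=\ell_i^2$ is a square in the function field $\C(\Gamma)$. In that case the $2^t$ products of their square roots are linearly independent over $\C(\Gamma)$. So if the real numbers $c_I$ are not all zero, then
\begin{equation}\label{eq:norm}
\prod_{s\in\{\pm1\}^t}\ \sum_{I\subseteq[t]}c_I\prod_{i\in I}s_i\ell_i
\end{equation}
is a polynomial in the two coordinates, of degree at most $t2^t$, which does not vanish identically on $\Gamma$. It vanishes wherever $\sum_Ic_I\ell_I$ does.

In the coordinates $z=x+iy$ and $w=x-iy$, the squared distance from a real point $a$ is $q_a=(z-z_a)(w-\overline{z_a})$. By unique factorization, any distinct real points are independent on $\C^2$.

\begin{lemma}\label{lem:indep}
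Let $\Gamma$ be an irreducible curve of degree at most $D$ with more than $D^2$ real points. Let $a_1,\dots,a_j$ be independent on $\Gamma$, where $0\le j\le D$. Let $a$ be a real point, and assume $a\notin\Gamma$ if $\Gamma$ is a line or a circle. Then, with $O(D^2)$ exceptions for $a$, the sequence $a_1,\dots,a_j,a$ is independent on $\Gamma$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem, $\Gamma$ equals its complex conjugate. So its equation $G(z,w)=0$ has the same degree $m\ge1$ in $z$ as in $w$, and neither $z$ nor $w$ is constant on $\Gamma$. If $m=1$, then $\Gamma$ is defined by a real linear combination of $1,x,y,x^2+y^2$, and is a line or a circle.

The product $q_1\cdots q_j$ has at most $2jD$ zeros on $\Gamma$. For all but $O(D^2)$ values of $z_a$, the polynomial $G(z_a,w)$ has $m$ distinct roots, and the corresponding points of $\Gamma$ avoid these zeros. They are smooth points at which $z-z_a$ vanishes to order one. Since $m\ge2$ or $a\notin\Gamma$, one of them has $w\ne\overline{z_a}$. There $q_a$ has order one and every $q_i$ has order zero, so no product involving $q_a$ is a square. As $z_a$ determines the real point $a$, the lemma follows.
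\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
We may assume that $n$ is large. Let $t\ge2$ be least with $ACt2^{-t/2}\le1/200$, and put $D=t2^t$. Then $t=O(\log C)$. If $c_0$ is small enough, then $D\le n^{1/1000}$ and Lemma~\ref{lem:det} produces at most $n^{1/100}$ parts.

Call an irreducible curve of degree at most $D$ \emph{rich} if it contains at least $n^{9/10}$ points of $P$. Any $s$ rich curves cover at least $sn^{9/10}-s^2D^2$ points, so there are at most $2n^{1/10}$ of them. For a rich curve $\Gamma$ put $P_\Gamma=P\cap\Gamma$. For $\Gamma=\C^2$ let $P_\Gamma$ be the set of points of $P$ on no rich curve. By B\'ezout's theorem again, $\sum_\Gamma|P_\Gamma|\le2n$.

For $x\in P_\Gamma$, let $m(\Gamma,x)$ count the points $a\in P\setminus\{x\}$ with $|x-a|\in K$, omitting those on $\Gamma$ when $\Gamma$ is a line or a circle. The number of ordinary pairs is at most $\sum m(\Gamma,x)$. The terms below $\sqrt n$ contribute at most $2n^{3/2}$; write $\sum'$ for the sum over the others. For each of these, Lemma~\ref{lem:indep} shows that the points counted by $m(\Gamma,x)$ form at least $(m(\Gamma,x)/2)^t$ sequences of length $t$ that are independent on $\Gamma$.

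Conversely, fix $\Gamma$ and such a sequence. By Lemma~\ref{lem:det} and \eqref{eq:norm}, the points $x\in P_\Gamma$ giving rise to it lie on at most $n^{1/100}$ curves of degree at most $D$, none of which contains $\Gamma$. If $\Gamma$ is a curve, there are at most $n^{1/100}D^2$ such points. If $\Gamma=\C^2$, there are at most $n^{1/100}Dn^{9/10}$, because a component through a point of $P_\Gamma$ is not rich. Therefore
\[ \sideset{}{'}\sum\big(m(\Gamma,x)/2\big)^t\le n^t\,n^{1/100}\big(2n^{1/10}D^2+Dn^{9/10}\big)\le n^{t+0.92}. \]
H\"older's inequality now gives $\sum' m(\Gamma,x)\le4n^{2-0.08/t}$, as required.
\end{proof}

\noindent\textbf{Points on a circle.} All distances between points on a circle may lie in $K$, so circles need a separate argument. We use the Elekes--Szab\'o theorem in the form proved by Raz, Sharir, and de Zeeuw~\cite[Theorem~1.1]{RSZ}. Let $F\in\C[\xi_1,\xi_2,\xi_3]$ be irreducible and depend on all three variables. Then either $F$ has $O_{\deg F}(m^{11/6})$ zeros in every product of three sets of size $m$, or the following holds. Near each point of the surface $F=0$ outside some algebraic curve, the surface is given by $\varphi_1(\xi_1)+\varphi_2(\xi_2)+\varphi_3(\xi_3)=0$, with each $\varphi_j$ holomorphic and injective.

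\begin{lemma}\label{lem:circle}
Any $m$ points on a circle span $O(m^{11/6})$ triangles of a given perimeter.
\end{lemma}

\begin{proof}
Rescale so that the points are $\frac12e^{2i\theta}$ with $0\le\theta<\pi$, and let $p$ be the perimeter. For $\theta_1<\theta_2<\theta_3$ put $\alpha=\theta_2-\theta_1$ and $\beta=\theta_3-\theta_1$. The triangle has angles $\omega_1=\alpha$, $\omega_2=\beta-\alpha$, $\omega_3=\pi-\beta$, and perimeter
\[ g(\alpha,\beta)=\sin\omega_1+\sin\omega_2+\sin\omega_3=4\cos\frac{\omega_1}2\cos\frac{\omega_2}2\cos\frac{\omega_3}2. \]
On the larger region $\omega_1,\omega_2,\omega_3<\pi$, the function $\log g$ is strictly concave and tends to $-\infty$ at the boundary. If the level set $g=p$ in this region has at most one point, there are at most $m$ triangles. Otherwise it is a smooth closed real analytic curve $\gamma$, which is strictly convex.

Let $\Sigma$ be the connected analytic surface of all $(\theta_1,\theta_2,\theta_3)\in\R^3$ with $(\alpha,\beta)\in\gamma$. In the variables $\xi_j=e^{i\theta_j}$, the equation $g=p$ is a cubic, and one irreducible factor $F$ of it vanishes on $\Sigma$. The projection of $\Sigma$ to any two coordinates has nonempty interior. Hence $F$ depends on all three variables, and the image of $\Sigma$ lies in no algebraic curve. It remains to exclude an identity $\sum_j\varphi_j(\theta_j)=0$ on an open piece of $\Sigma$, with the $\varphi_j$ holomorphic and $\varphi_j'\ne0$.

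Since $\Sigma$ is invariant under translation along $(1,1,1)$, such an identity also gives $\sum_j\varphi_j'(\theta_j)=0$. The vectors $(\varphi_j')$ and $(\varphi_j'')$ are then both normal to $\Sigma$, so the three ratios $\varphi_j''(\theta_j)/\varphi_j'(\theta_j)$ are equal. On a smaller piece $\theta_1,\theta_2$ are independent coordinates, so the common ratio is a constant $\lambda$. Thus $\varphi_j'(\theta)=b_je^{\lambda\theta}$ with $b_j\ne0$. Parametrizing $\gamma$ by arclength and holding $\theta_1$ fixed, we find
\[ b_2e^{\lambda\alpha}\alpha'+b_3e^{\lambda\beta}\beta'=0 \]
on an arc of $\gamma$, and by analyticity on all of $\gamma$. Where $\alpha$ is largest this gives $\alpha'=\beta'=0$, which is impossible.
\end{proof}

\noindent\textbf{Counting the triangles.} Let $P$ be as in Theorem~\ref{mainT}, with $\eta\le1$, and suppose that it spans a triangle of perimeter $p$. Adjoin the three sides of this triangle to $K$ and dilate by $2/p$. The degree grows by a factor of at most $8$, the perimeter becomes $2$, and $N\le n^{O(C)}$ for the new set. By Proposition~\ref{prop:pairs} there are $O(n^{2-\delta})$ ordinary pairs for large $n$, where $\delta$ is an absolute constant multiple of $1/\log C$.

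Every triangle of perimeter $2$ spanned by $P$ is a $K$-triangle. Its area is clearly in $K$. Its sides are positive square roots of elements of $K$, and an automorphism over $K$ can only change some of their signs. It fixes their sum, so it changes none.

There are $O(n^{1/10})$ heavy lines and circles. Call a point \emph{exceptional} if it lies on two of them; there are $O(n^{1/5})$ such points. Each triangle of perimeter $2$ falls under at least one of the following cases.

\emph{All three sides are ordinary.} Then its base is ordinary. A congruence class can be placed on a given side in at most four ways, so Lemma~\ref{lem:base} bounds the number of these triangles by $O(c_\epsilon^{\,d}N^{\epsilon}n^{2-\delta})$. Choosing first $\epsilon$ and then $\eta$ small in terms of $C$ makes this $O(n^{2-\delta/2})$.

\emph{Some vertex $a$ is exceptional.} Given a second vertex $b$, the third lies on an ellipse with foci $a$ and $b$. Two of these ellipses share at most four points, so by the Cauchy--Schwarz inequality $a$ belongs to $O(n^{3/2})$ triangles. This case contributes $O(n^{17/10})$.

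\emph{No vertex is exceptional, and a heavy line or circle $\Gamma$ contains two vertices $a,b$ but not the third vertex $c$.} Then $\Gamma$ is the only heavy line or circle through $a$, so the pair $ac$ is ordinary. Given $a$ and $c$, the point $b$ lies on $\Gamma$ and on an ellipse with distinct foci, which leaves at most four choices. This case contributes $O(n^{2-\delta})$.

\emph{All three vertices lie on a heavy circle.} The numbers of points on the heavy circles sum to $O(n)$, so Lemma~\ref{lem:circle} gives $O(n^{11/6})$ triangles.

Adding the four estimates proves Theorem~\ref{mainT}. \qed

\begin{remark}
Proposition~\ref{prop:pairs} allows far larger degrees and heights than Theorem~\ref{mainT} does. If no ellipse contains more than $O(1)$ points of $P$, then Lemma~\ref{lem:base} is not needed. In that case the proof gives $o(n^2)$ triangles of any one perimeter whenever $d+\log H\le n^{o(1)}$.
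\end{remark}

\section{Proof of Theorem~\ref{areaT}}\label{areasec}

We follow the proof of Lemma~\ref{lem:base}, with side vectors in place of sidelengths. An area $\Delta$ that occurs lies in $K$ and has height $N^{O(1)}$. Dividing all first coordinates by $2\Delta$, we may assume that the area is $1/2$ and that the coordinates have height $N^{O(1)}$. The side vectors of a triangle, taken counterclockwise, then satisfy
\[ u_1+u_2+u_3=0,\qquad\det(u_1,u_2)=\det(u_2,u_3)=\det(u_3,u_1)=1. \]
Write $\|u\|_v$ for the larger of the absolute values at $v$ of the two coordinates of $u$. Let $S_k$ consist of the infinite places and those with $\|u_k\|_v\ne1$. If $\{i,j,k\}=\{1,2,3\}$ and $v\notin S_k$, the displayed relations give $\|u_i\|_v=\|u_j\|_v\ge1$. Define
\[ R_{k,v}=\begin{cases}\min(\|u_i\|_v,\|u_j\|_v)/\|u_k\|_v&\text{if }v\in S_k,\\[2pt] \|u_i\|_v^2&\text{if }v\notin S_k.\end{cases} \]
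Inequality \eqref{eq:three} holds again. If $v$ lies in all three sets $S_k$, it follows by bounding each minimum by the geometric mean. Otherwise, say $v\notin S_3$, and put $M=\|u_1\|_v=\|u_2\|_v$. Then $R_{3,v}=M^2$ and $R_{1,v}=R_{2,v}=1/M$. So we may label each triangle in such a way that $R_v=R_{3,v}$ satisfies $\prod_vR_v\le1$, and we call $u_3$ its base.

Fix an ordered pair of points as the base. This fixes $u_3$ and $S=S_3$. Sort the triangles with this base by the $S$-types of the four coordinates of $u_1$ and $u_2$. At an infinite place $v$, the class determines the integer $k$ with $2^k\le\min(\|u_1\|_v,\|u_2\|_v)<2^{k+1}$, and an index $j\in\{1,2\}$ with $\|u_j\|_v<2^{k+1}$. Cut the polydisc of radius $2^{k+1}$ into $O(1)$ pieces of diameter at most $2^{k-1}$, and refine the classes by the piece containing the image of $u_j$. By Lemma~\ref{lem:types}, there are at most $c_\epsilon^{\,d}H^\epsilon$ classes.

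Suppose two different triangles lie in one class. Their third vertices lie on a line parallel to the base, so
\[ u_1-u_1'=u_2'-u_2=\lambda u_3 \]
for some nonzero $\lambda\in K$. At a finite $v\in S$ we have $|\lambda|_v\le R_v=R'_v$. At an infinite $v$ we have $|\lambda|_v\le\frac12\min(R_v,R'_v)$. If $v\notin S$, then
\[ |\lambda|_v\le\max(\|u_1\|_v,\|u_1'\|_v)\le\|u_1\|_v\|u_1'\|_v=\sqrt{R_vR'_v}. \]
Thus $\prod_v|\lambda|_v\le2^{-d}$, contradicting the product formula. Each of the fewer than $n^2$ ordered pairs is therefore the base of at most $c_\epsilon^{\,d}H^\epsilon$ triangles. \qed

\section{Grid Estimate}\label{gridsec}

Here the implicit constants may depend on $\epsilon$. We use the divisor bound, and the following consequence of it. If $a,b,k$ are positive integers of size at most $B$, then $ax^2+by^2=k$ has $O(B^\epsilon)$ integer solutions, since $ax+y\sqrt{-ab}$ is an integer of norm $ak$ in an imaginary quadratic field.

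\begin{lemma}\label{lem:heron}
For $m\ge1$, there are $O(m^{5/6+\epsilon})$ triples of positive integers such that $x_1+x_2+x_3=m$ and $mx_1x_2x_3$ is a square.
\end{lemma}

\begin{proof}
A prime not dividing $m$ divides the squarefree parts of none or exactly two of the $x_j$. So we can write
\[ x_1=f_1g_2g_3u_1^2,\qquad x_2=f_2g_3g_1u_2^2,\qquad x_3=f_3g_1g_2u_3^2 \]
in positive integers, with each $f_j$ dividing $m$. At the cost of a factor $O(m^\epsilon)$, fix the $f_j$ and dyadic ranges $G_j\le g_j<2G_j$ and $U_j\le u_j<2U_j$. Put $G=G_1G_2G_3$ and $U=U_1U_2U_3$, so that $GU\le m^{3/2}$. Let $T$ be the number of solutions in these ranges.

First fix $g_2,g_3,u_1$. Then
\[ g_1\big(f_2g_3u_2^2+f_3g_2u_3^2\big)=m-x_1 \]
leaves $O(m^\epsilon)$ choices for $g_1,u_2,u_3$. Hence $T=O(m^\epsilon G_2G_3U_1)$. The geometric mean of this and the two symmetric bounds is
\begin{equation}\label{eq:first}
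T=O\big(m^\epsilon G^{2/3}U^{1/3}\big).
\end{equation}
Next fix $g_1,u_1,u_2,u_3$. The equation $x_1+x_2+x_3=m$ is equivalent to
\[ \big(f_1u_1^2g_2+f_2g_1u_2^2\big)\big(f_1u_1^2g_3+f_3g_1u_3^2\big)=f_1u_1^2m+f_2f_3g_1^2u_2^2u_3^2, \]
which leaves $O(m^\epsilon)$ choices for $g_2,g_3$. Hence $T=O(m^\epsilon G_1U)$, and by symmetry
\begin{equation}\label{eq:second}
T=O\big(m^\epsilon G^{1/3}U\big).
\end{equation}
Combining \eqref{eq:first} and \eqref{eq:second} with weights $2/3$ and $1/3$ gives $T=O(m^\epsilon(GU)^{5/9})=O(m^{5/6+\epsilon})$.
\end{proof}

The passage from this lemma to the grid follows the case division in~\cite[Section~3]{GMW}.

\begin{prop}\label{prop:grid}
For every $p>0$, there are $O(n^{17/6+\epsilon})$ triangles of perimeter $p$ with vertices in $[n]\times[n]$.
\end{prop}

\begin{proof}
A congruence class occurs $O(n^{2+\epsilon})$ times: there are $n^2$ choices for one vertex, $O(n^\epsilon)$ for the second, and at most two for the third. So it suffices to show that there are $O(n^{5/6+\epsilon})$ classes.

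Write the sides as $b_j\sqrt{e_j}$, with $b_j,e_j$ positive integers and $e_j$ squarefree. If $\Delta$ is the area, then $4\Delta$ is an integer. Square roots of distinct squarefree integers are linearly independent over $\Q$. Therefore $p$ determines the set $\{e_1,e_2,e_3\}$, and the sum of the $b_j$ belonging to each of its members. If this set has three members, there is only one class.

If it has two members, there are two choices for the repeated one, say $e_1=e_2$. Then $Q=b_3^2e_3$ and $E=e_1(b_1+b_2)^2-Q>0$ are fixed, and Heron's formula reads
\[ (4\Delta)^2+Ee_1(b_1-b_2)^2=EQ. \]
This leaves $O(n^\epsilon)$ classes.

If it has a single member $e$, then $m=b_1+b_2+b_3=O(n)$ is fixed. The positive integers $x_j=m-2b_j$ sum to $m$, and Heron's formula gives $(4\Delta)^2=e^2mx_1x_2x_3$. Lemma~\ref{lem:heron} now gives $O(n^{5/6+\epsilon})$ classes.
\end{proof}

\end{document}
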